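\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Infinite divisibility of random matrix traces\\
and zeros of determinants of Bessel polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the infinite divisibility theorems of Grosswald, Thorin and
Bondesson to random matrices. In every $\beta$-ensemble with a
hyperbolically completely monotone weight, the power sums of order
$|p|\geq1$ are generalized Gamma convolutions. The proof rests on a
sampling algorithm whose steps are holomorphic and preserve sectors. It
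follows that the partition functions have no zeros in the cut plane,
and that Hankel determinants of Bessel polynomials of any size have all
their zeros in the left half-plane. We also show that every linear
combination of the entries of an inverse Wishart or Student-t matrix is
infinitely divisible, although the matrix itself is not.
\end{abstract}

\noindent
2020 {\em Mathematics Subject Classification}:\\
primary 60E07; secondary 33C10, 60B20, 30C15

\noindent
Keywords: Bessel polynomials, Student-t distribution, inverse Wishart
distribution, generalized Gamma convolution, $\beta$-ensemble

\section{Introduction}

Our starting point is the sequence of Bessel polynomials
\[
\theta_n(u)=\sum_{k=0}^n\frac{(2n-k)!}{2^{n-k}(n-k)!\,k!}\,u^k ,
\]
which begins with $1$, $1+u$, $3+3u+u^2$. They are tied to the modified
Bessel function $K_\nu$ by the formulas, valid for $u>0$,
\begin{equation}\label{eq:K}
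\int_0^\infty x^{\nu-1}e^{-x/2-u^2/(2x)}\,dx=2u^\nu K_\nu(u),\qquad
2u^{n+\frac12}K_{n+\frac12}(u)=\sqrt{2\pi}\,e^{-u}\theta_n(u),
\end{equation}
see \cite{G78,Wa}. After normalization the integral is a Student-t
characteristic function in $u$, and an inverse Gamma Laplace transform
in $u^2/2$.

Berg and Vignat \cite{BV} proved positivity of the linearization
coefficients of these polynomials, and explicit values were later found
by Atia and Zeng \cite{AZ}. The last section of \cite{BV} turns to the
infinite divisibility of the Student-t and inverse Gamma laws, and to
Student-t vectors. These are Gaussian vectors whose covariance is a
random multiple of the identity. We study what happens when the
covariance is a random matrix.

A {\em generalized Gamma convolution} (GGC) is a weak limit of sums of
independent Gamma variables. If the summands may have either sign, the
limit is an {\em extended} one (EGGC). All these laws are
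self-decomposable, hence infinitely divisible. A {\em Stieltjes
function} has the form $b+\int_{[0,\infty)}(x+t)^{-1}d\mu(t)$ with
$b\geq0$ and $\mu$ a positive measure. A positive function $f$ on
$(0,\infty)$ is {\em hyperbolically completely monotone} (HCM) if
\begin{equation}\label{eq:hcm}
\frac{xf'(x)}{f(x)}=c-x\sigma_1(x)+x^{-1}\sigma_2(x^{-1})
\end{equation}
for a real constant $c$ and Stieltjes functions $\sigma_1,\sigma_2$. By
\cite[Ch.~5]{Bo92} this agrees with the usual definition, namely that
$f(uv)f(u/v)$ is completely monotone in $v+1/v$. Examples are the
lognormal densities and
\[
x^ce^{-ax-b/x}\prod_j(x+t_j)^{-\gamma_j},\qquad a,b,t_j,\gamma_j\geq0 .
\]

Throughout the paper $N\geq1$, $\beta>0$, $f$ is HCM, and
$X=(X_1,\ldots,X_N)$ is a random vector with density proportional to
\begin{equation}\label{eq:ens}
\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^Nf(x_i),\qquad x\in(0,\infty)^N,
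\end{equation}
which is assumed to be integrable. For $\beta=1,2$ this is the law of
the eigenvalues of a real or complex positive definite matrix $Y$ with
density proportional to $\det f(Y)$. We solve three problems:

\begin{enumerate}
\item infinite divisibility of the power sums $X_1^p+\cdots+X_N^p$,
\item location of the zeros of the Hankel determinants
$\det(\theta_{n+i+j}(u))_{i,j=0}^{N-1}$, and of related partition
functions,
\item infinite divisibility of inverse Wishart and Student-t matrices,
and of the linear combinations of their entries.
\end{enumerate}

For a single variable the answers are classical. Grosswald \cite{G76}
treated the Student-t law, Thorin \cite{Th} the lognormal law, and
Bondesson \cite{Bo79,Bo92} showed that every HCM density is a GGC. The
absence of zeros of $K_\nu$ in the right half-plane is due to
Macdonald, see \cite[\S15.7]{Wa}. More recent work on the GGC and EGGC
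classes concerns products of independent variables and powers of a
single one \cite{Bo15,Sj,WY,Kl}. In (\ref{eq:ens}) the variables repel
each other, and we use none of these closure properties.

The closest earlier result seems to be that of Newton and Zeng
\cite{NZ}, who use generalized Gamma convolutions to prove stability of
extended Tur\'an expressions of Bessel polynomials, cf.\ \cite{CGV}.
Such expressions are sums of products of two polynomials, and they
correspond to $N=2$ below.

Our method is to sample (\ref{eq:ens}) by a discrete Langevin
algorithm, a multiplicative form of Dyson's Brownian motion \cite{Dy},
and to continue the algorithm analytically in the parameters. The use
of Langevin dynamics for complex weights goes back to Parisi \cite{Pa},
and the importance of confinement to a strip is stressed in \cite{AGS}.
The random continued fractions of \cite{LS,Be} are samplers of a
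similar kind for generalized inverse Gaussian laws. The motion of the
zeros of a function under a heat flow is a known model of repulsion
\cite{CSV}. Here it allows us to confine the whole particle system to a
sector. For $N=1$ the argument is a short new proof of the theorems of
Grosswald, Thorin and Bondesson.

The results are stated in Section 2. Section 3 contains the proofs for
problems 1 and 2, and Section 4 those for problem 3.

\section{Results}

\subsection{Solution of problem 1 and a probabilistic interpretation}

We write $\Omega=\mathbb C\setminus(-\infty,0]$ and use principal
branches of all powers.

\begin{thm}\label{thm:1}
For all $N\geq1$, $\beta>0$, all HCM weights $f$ and all real $p$ with
$|p|\geq1$, the variable
\[
X_1^p+\cdots+X_N^p
\]
is a GGC. In particular it is infinitely divisible, and its Laplace
transform extends to a holomorphic function without zeros in $\Omega$.
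\end{thm}

The range of $p$ cannot be enlarged. For $0<|p|<1$ and $N=1$ the
variable can have the Weibull tail $\exp(-x^{1/|p|})$, which is too
thin for infinite divisibility.

The theorem covers $\tr Y^p$ for Wishart and inverse Wishart matrices
$Y$ with scalar scale matrix. With $\beta=1$ and $f(x)=x^c(1+x)^{-\gamma}$ it
shows that the null distribution of the Lawley--Hotelling trace, the
multivariate analogue of the statistics $t^2$ and $F$, is a GGC.

We deduce Theorem \ref{thm:1} from a statement about complex weights.
Fix $p\geq1$ and $\gamma_1,\ldots,\gamma_m>0$, and put
\begin{equation}\label{eq:Phi}
w_s(x)=\prod_{i=1}^N\prod_{k=1}^m(1+s_kx_i^p)^{-\gamma_k},\qquad
\Phi(s)=\E\,w_s(X),\qquad s\in\Omega^m .
\end{equation}
Since $|1+s_kt|\geq\cos(\frac12\arg s_k)$ for $t>0$, the function
$\Phi$ is holomorphic on $\Omega^m$. For $|\omega|<\pi/2$ define the
half-plane and the sector
\[
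H_\omega=\{z:\Re(e^{-i\omega}z)>0\},\qquad
S=\{re^{i\varphi}:r>0,\ |p\varphi+\omega|<\pi/2\}.
\]
Both contain $(0,\infty)$, and $x\mapsto x^p$ maps $S$ bijectively onto
$H_{-\omega}$.

\begin{thm}\label{thm:2}
Let $|\omega|<\pi/2$ and $s\in H_\omega^m$. Then $\Phi(s)\neq0$ and
\begin{equation}\label{eq:sign}
\Re\left(e^{i\omega}\,\frac{\partial_k\Phi(s)}{\Phi(s)}\right)\leq0,
\qquad k=1,\ldots,m.
\end{equation}
If $h$ is bounded, holomorphic and symmetric on $S^N$, then
$\E[h(X)w_s(X)]/\Phi(s)$ belongs to the closed convex hull of $h(S^N)$.
\end{thm}

Thus the ensemble reweighted by the complex factor $w_s$ averages such
functions in the same way as a probability law of $N$ particles in the
sector $S$.

\subsection{Solution of problem 2}

For an integer $r\geq1$ write
$\prod_{i<j}(x_i-x_j)^{2r}=\sum_{\mathbf k}c_{\mathbf k}
x_1^{k_1}\cdots x_N^{k_N}$, and for $n\geq0$ put
\[
D(u)=\sum_{\mathbf k}c_{\mathbf k}\,\theta_{n+k_1}(u)\cdots
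\theta_{n+k_N}(u).
\]
For $r=1$ this is $N!\det(\theta_{n+i+j}(u))_{i,j=0}^{N-1}$. For $N=2$
it is the extended Tur\'an expression
$\sum_j(-1)^j\binom{2r}{j}\theta_{n+j}\theta_{n+2r-j}$.

\begin{thm}\label{thm:3}
For all $N,r\geq1$ and $n\geq0$, every zero $z$ of $D$ satisfies
$\Re z\leq-1/N$. Moreover, for every real $\nu$,
\begin{equation}\label{eq:detK}
\det\big(K_{\nu+i+j}(u)\big)_{i,j=0}^{N-1}\neq0,\qquad \Re u>0 .
\end{equation}
\end{thm}

For example, $\theta_1\theta_3-\theta_2^2=(u+2)^3-2$. Willerton
\cite{Wi} expressed the magnitude of an odd-dimensional ball of radius
$u$, up to a constant and a power of $u$, as the quotient of the
determinants (\ref{eq:detK}) with $\nu=\frac32$ and $\nu=-\frac12$. The
magnitude function therefore has neither zeros nor poles for $\Re u>0$.

Theorem \ref{thm:1} also gives a theorem of Lee--Yang type for matrix
models.

\begin{cor}\label{cor:mm}
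Let $G$ be a rectangular matrix with independent standard real or
complex Gaussian entries, or a matrix from the Gaussian unitary
ensemble. For real $q\geq2$ put $V=\tr(G^*G)^{q/2}$. Then $V$ is a GGC,
and $Z(g)=\E e^{-gV}$ extends to $\Omega$ without zeros, with
\[
|\log Z(g)|\leq\frac{|g|\,\E V}{\cos(\frac12\arg g)},\qquad g\in\Omega .
\]
\end{cor}

For $N\times N$ matrices with the customary scaling of $g$, the free
energy $N^{-2}\log Z$ is thus holomorphic in the whole cut plane, and
locally bounded there uniformly in $N$. Loop vertex expansions give
uniform analyticity for even $q$ and small $|g|$ \cite{GK,KRS}, and
\cite{Sa} goes beyond small coupling for $q=4$.

\subsection{Solution of problem 3}

For $\nu>0$ let $Y=Y^{(m)}$ be a real positive definite $m\times m$
matrix with density proportional to
\[
(\det Y)^{-\nu-m}\exp(-\tfrac12\tr Y^{-1}).
\]
This is the inverse Wishart law with $2\nu+m-1$ degrees of freedom. Let
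$G$ be an independent $m\times l$ matrix of independent standard normal
variables. The Student-t matrix $T=Y^{1/2}G$ has density proportional
to $\det(I+TT^{\mathsf T})^{-\nu-(m+l-1)/2}$, cf.\ \cite{Da}. If $m=1$
or $l=1$, it is the infinitely divisible Student-t vector of \cite{BV}.

\begin{thm}\label{thm:4}
Let $\nu>0$ and $m,l\geq1$.
\begin{enumerate}
\item[(i)] For every real symmetric $A$ the variable $\tr AY$ is an
EGGC, and it is a GGC if $A$ is positive semidefinite. For every real
$m\times l$ matrix $B$ the variable $\tr B^{\mathsf T}T$ is an EGGC.
\item[(ii)] If $m\geq2$, then $Y$ is not infinitely divisible. If
$m,l\geq2$, then $T$ is not infinitely divisible.
\end{enumerate}
\end{thm}

So Grosswald's theorem holds for every one-dimensional projection of
these matrices and fails for the matrices themselves. Part (ii) is the
easier one. It parallels L\'evy's theorem on the Wishart law \cite{Le},
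and that infinite divisibility cannot be tested on projections is known
from \cite{DT}.

\section{Proofs}

\subsection{Generalities about Gamma convolutions and sectors}

We use the following facts from \cite[Ch.~3 and 7]{Bo92}.
\begin{enumerate}
\item[(G1)] A law on $[0,\infty)$ with Laplace transform $\phi$ is a
GGC if and only if $\phi$ extends to a holomorphic function without
zeros on $\Omega$ such that $\Im(\phi'/\phi)\geq0$ in the upper
half-plane. In that case $-\phi'/\phi$ is a Stieltjes function.
\item[(G2)] A real variable $V$ is an EGGC if and only if
$\phi(z)=\E e^{-zV}$, $z\in i(0,\infty)$, extends to a holomorphic
function without zeros in the upper half-plane such that
$\Im(\phi'/\phi)\geq0$.
\item[(G3)] Both classes are closed under convolution and weak limits.
If $V$ is a GGC and $\xi$ is an independent standard normal variable,
then $\sqrt V\,\xi$ is an EGGC.
\end{enumerate}

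From now until the end of Section 3.2 we fix $p\geq1$ and $\omega$, and
write $H=H_\omega$. The sector $S$ has opening $\pi/p\leq\pi$. It is
therefore an open convex cone, and so is its mirror image
$S^*=\{1/x:x\in S\}$. With the notation of (\ref{eq:hcm}) put
$\kappa=c+1+\beta(N-1)/2$ and
\begin{equation}\label{eq:b}
b(x,s)=\kappa-x\sigma_1(x)+x^{-1}\sigma_2(x^{-1})
-p\sum_{k=1}^m\frac{\gamma_ks_kx^p}{1+s_kx^p}.
\end{equation}

\begin{lemma}\label{lem:drift}
For $\delta>0$ there is a holomorphic map $J_\delta:S\times H^m\to S$
such that, locally uniformly as $\delta\to0$,
\[
J_\delta(x,s)=x\big(1+\delta b(x,s)+O(\delta^2)\big).
\]
\end{lemma}

{\it Proof:} Let $J_\delta$ be the composition of the four maps
\[
x\mapsto e^{\delta\kappa}x,\qquad
x\mapsto\big(x^{-1}+\delta\sigma_1(x)\big)^{-1},\qquad
x\mapsto x+\delta\sigma_2(x^{-1}),
\]
\[
x\mapsto\Big(x^{-p}+\delta p^2\sum_{k=1}^m
\frac{\gamma_k}{x^p+1/s_k}\Big)^{-1/p}.
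\]
To first order in $\delta$ they produce the four terms of (\ref{eq:b}).

The first map preserves $S$. For $x\in S$ and $t\geq0$ we have
$x+t\in S$, so a Stieltjes function maps $S$ into the closure of $S^*$,
and likewise $S^*$ into the closure of $S$. Hence the second and third
maps preserve $S$. In the last map $x^p$ and $1/s_k$ belong to
$H_{-\omega}$. The expression in parentheses then belongs to
$H_\omega$, and its power $-1/p$ belongs to $S$. $\square$

\medskip
The repulsion term $\sum_{j\neq i}(x_i+x_j)/(x_i-x_j)$ is singular as a
function of the particles. It becomes linear when they are regarded as
the zeros of a polynomial. The next lemma is a form of a classical
argument of Laguerre.

\begin{lemma}\label{lem:rep}
For $\tau>0$ and $P(z)=\prod_{i=1}^N(z-x_i)$ put
\[
R_\tau P=P+\tau\big((N-1)zP'-z^2P''\big).
\]
Then $R_\tau P$ is monic of degree $N$. If all $x_i$ lie in $S$, so do
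all zeros of $R_\tau P$. If the $x_i$ are distinct, these zeros are
\begin{equation}\label{eq:rep}
x_i\Big(1+\tau\sum_{j\neq i}\frac{x_i+x_j}{x_i-x_j}+O(\tau^2)\Big),
\qquad\tau\to0,
\end{equation}
locally uniformly in $x$.
\end{lemma}

{\it Proof:} The operator $R_\tau$ multiplies $z^j$ by $1+\tau j(N-j)$.
Choose $\eta>0$ with $\eta^2=\tau(1+\eta N)$. Then
\[
(1+\eta N)\big(1+\tau j(N-j)\big)=(1+\eta j)\big(1+\eta(N-j)\big).
\]
Up to a constant, $R_\tau$ is therefore the product of the operator
$P\mapsto P+\eta zP'$ and its conjugate by the reversal
$P\mapsto z^NP(1/z)$.

The sector $S$ is the intersection of one or two open half-planes with
$0$ on the boundary, and the reversal sends zeros in such a half-plane
to zeros in its mirror image. It suffices to show that
$P\mapsto P+\eta zP'$ keeps the zeros in any such half-plane, and by
rotation we may assume that $\Re x_i>0$ for all $i$. If $\Re z\leq0$
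and $z\neq0$, then
\[
\frac{P(z)+\eta zP'(z)}{zP(z)}=\frac1z+\eta\sum_{i=1}^N\frac1{z-x_i}
\]
has negative real part. At $z=0$ the value of $P+\eta zP'$ is
$P(0)\neq0$. This proves the assertion about $S$.

Formula (\ref{eq:rep}) follows from the implicit function theorem and
the identity $P''(x_i)/P'(x_i)=2\sum_{j\neq i}(x_i-x_j)^{-1}$.
$\square$

\subsection{Proof of Theorem \ref{thm:2}}

The main step is the following lemma.

\begin{lemma}\label{lem:main}
Let $C\subseteq\mathbb C$ be closed and convex, and let $M$ be a
continuous function on $H^m$. Let $\mathcal F$ be the set of
holomorphic functions $F:S^N\times H^m\to C$ which are symmetric in $x$
and satisfy $|F(x,s)|\leq M(s)$. For every $h\in\mathcal F$ there is a
holomorphic function $g:H^m\to C$ such that
\begin{equation}\label{eq:main}
\E\big[h(X,s)w_s(X)\big]=g(s)\Phi(s),\qquad s\in H^m .
\end{equation}
\end{lemma}

{\it Proof:} The set $\mathcal F$ is convex, and by Montel's theorem it
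is compact for locally uniform convergence.

{\it Step 1: the algorithm.} For $x\in S^N$, $s\in H^m$ and
$\varepsilon\in\{-1,1\}^N$, let $x^{\varepsilon}$ be the $N$-tuple of
zeros, in any order, of
\[
R_{\beta\delta/2}\prod_{i=1}^N
\Big(z-J_\delta\big(x_ie^{\varepsilon_i\sqrt{2\delta}},s\big)\Big).
\]
By Lemmas \ref{lem:drift} and \ref{lem:rep} we have
$x^\varepsilon\in S^N$. For $F\in\mathcal F$ put
\[
Q_\delta F(x,s)=2^{-N}\sum_{\varepsilon}F(x^\varepsilon,s).
\]
A symmetric holomorphic function of the zeros of a monic polynomial is
holomorphic in the coefficients, since it is continuous, and
holomorphic where the discriminant is nonzero. Thus each term of the
sum is holomorphic in $(x,s)$. A permutation of the $x_i$ permutes the
terms. Hence $Q_\delta$ maps $\mathcal F$ into itself.

{\it Step 2: its generator at real points.} Let $s\in(0,\infty)^m$ and
use the coordinates $y_i=\log x_i$. In these coordinates $S$ is a
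horizontal strip with the real axis in its interior. By Cauchy's
inequalities, each $y$-derivative of $F(\cdot,s)$ is bounded on
narrower strips, uniformly for $F\in\mathcal F$. The function
\[
\rho_s(y)=w_s(x)\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^Nx_if(x_i),
\qquad y\in\mathbb R^N,
\]
is integrable. On the set $U\subseteq\mathbb R^N$ of points with
distinct coordinates, (\ref{eq:hcm}) gives
\[
\frac{\partial\log\rho_s}{\partial y_i}
=\frac\beta2\sum_{j\neq i}\frac{x_i+x_j}{x_i-x_j}+b(x_i,s).
\]
For fixed $y\in U$, Lemmas \ref{lem:drift} and \ref{lem:rep} show that
the zeros can be numbered so that
\[
\log x_i^\varepsilon=y_i+\varepsilon_i\sqrt{2\delta}
+\delta\,\frac{\partial\log\rho_s}{\partial y_i}(y)+O(\delta^{3/2}).
\]
We apply Taylor's formula and average over $\varepsilon$. At the point
$(y,s)$, and uniformly for $F\in\mathcal F$, this yields
\begin{equation}\label{eq:gen}
Q_\delta F=F+\delta\mathcal LF+O(\delta^{3/2}),\qquad
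\mathcal LF=\rho_s^{-1}\operatorname{div}_y(\rho_s\nabla_yF).
\end{equation}

{\it Step 3: two limits.} For $\lambda>0$ and $0<\delta<1/\lambda$, the
convex combination
\[
F_{\lambda,\delta}=\lambda\delta\sum_{j=0}^\infty
(1-\lambda\delta)^jQ_\delta^jh
\]
belongs to $\mathcal F$, and it satisfies
\[
(1-\lambda\delta)\,
\frac{Q_\delta F_{\lambda,\delta}-F_{\lambda,\delta}}{\delta}
=\lambda(F_{\lambda,\delta}-h).
\]
Let $F_\lambda\in\mathcal F$ be a limit point of $F_{\lambda,\delta}$
as $\delta\to0$, and let $F_0\in\mathcal F$ be a limit point of
$F_\lambda$ as $\lambda\to0$. Derivatives converge along with the
functions, so (\ref{eq:gen}) gives
\begin{equation}\label{eq:res}
\mathcal LF_\lambda=\lambda(F_\lambda-h)\quad
\text{on }U\times(0,\infty)^m,\qquad\lambda\geq0 .
\end{equation}

{\it Step 4: identification of $F_0$.} Fix $s\in(0,\infty)^m$. Since
$\beta>0$, the continuous function $\rho_s$ has a locally integrable
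distributional gradient on $\mathbb R^N$. Hence
\begin{equation}\label{eq:parts}
\int\psi\,(\mathcal LF_\lambda)\,\rho_s\,dy
=-\int\nabla\psi\cdot\nabla F_\lambda\,\rho_s\,dy
\end{equation}
for smooth $\psi$ of compact support. The gradient of $F_\lambda$ is
bounded, and so is $\mathcal LF_\lambda$ by (\ref{eq:res}). Inserting a
cutoff $\chi(y/R)$ and letting $R\to\infty$, we see that
(\ref{eq:parts}) holds for every bounded smooth $\psi$ with bounded
gradient.

The choice $\psi=1$ gives $\int F_\lambda\rho_s=\int h\rho_s$ for
$\lambda>0$, and by dominated convergence also for $\lambda=0$. The
choice $\lambda=0$, $\psi=\overline{F_0}$ gives
$\int|\nabla F_0|^2\rho_s=0$. So $F_0(\cdot,s)$ is constant on
$\mathbb R^N$, with the value $\int h\rho_s/\int\rho_s$.

Define $g(s)=F_0((1,\ldots,1),s)$ for $s\in H^m$, where the first
argument is again $x$. This function is holomorphic with values in $C$,
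and (\ref{eq:main}) holds for $s\in(0,\infty)^m$. Both sides of
(\ref{eq:main}) are holomorphic on $H^m$, so they agree everywhere.
$\square$

\medskip
We can now prove the theorem. We have $\partial w_s/\partial s_k=-h_kw_s$
with
\[
h_k(x,s)=\gamma_k\sum_{i=1}^N\frac1{x_i^{-p}+s_k}.
\]
On $S^N\times H^m$ both $x_i^{-p}$ and $s_k$ lie in $H_\omega$.
Therefore $h_k$ takes values in $H_{-\omega}$, and
$|h_k|\leq N\gamma_k/\Re(e^{-i\omega}s_k)$. Lemma \ref{lem:main}
provides holomorphic functions $g_k$ on $H^m$ with
\[
\partial_k\Phi=-g_k\Phi,\qquad\Re(e^{i\omega}g_k)\geq0 .
\]
Along the segment from $(1,\ldots,1)$ to $s$, the function $\Phi$ thus
solves a homogeneous linear differential equation of first order with a
positive initial value. Hence $\Phi(s)\neq0$, and (\ref{eq:sign})
follows. The last assertion is Lemma \ref{lem:main} with $C$ the closed
convex hull of $h(S^N)$. $\square$

\subsection{Proof of Theorem \ref{thm:1}}

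Let $p\geq1$, and take $m=1$, $\gamma_1=\gamma$. Then $\Phi$ is the
Laplace transform of $\sum_i\Gamma_iX_i^p$, where the $\Gamma_i$ are
standard Gamma variables of shape $\gamma$, independent of each other
and of $X$.

The half-planes $H_\omega$ cover $\Omega$, so $\Phi$ has no zeros in
$\Omega$. A point $s$ with $\Im s>0$ lies in $H_\omega$ for all
$\omega$ close to $\pi/2$. Letting $\omega\uparrow\pi/2$ in
(\ref{eq:sign}) gives $\Im(\Phi'(s)/\Phi(s))\geq0$. By (G1) the
variable $\gamma^{-1}\sum_i\Gamma_iX_i^p$ is a GGC. As
$\gamma\to\infty$ it converges in law to $\sum_iX_i^p$, and (G3)
applies.

The vector $(1/X_1,\ldots,1/X_N)$ has a density of the form
(\ref{eq:ens}) with the weight $x^{-2-\beta(N-1)}f(1/x)$. This weight
satisfies (\ref{eq:hcm}) with $\sigma_1$ and $\sigma_2$ interchanged,
which settles the case $p\leq-1$. $\square$

\subsection{Proof of Theorem \ref{thm:3}}

Take $\beta=2r$ and $f(x)=x^{n-1/2}e^{-x/2}$, and let $\phi$ be the
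Laplace transform of $\sum_i1/X_i$. Expanding the product in
(\ref{eq:ens}) and using (\ref{eq:K}), we find $D(0)>0$ and
\[
\phi(u^2/2)=e^{-Nu}D(u)/D(0).
\]
By Theorem \ref{thm:1} this identity extends to $\Re u>0$, and $D$ has
no zeros there. Let $z_j$ be the zeros of $D$, counted with
multiplicity. By (G1),
\begin{equation}\label{eq:quad}
\Im\left[\frac1u\Big(N-\sum_j\frac1{u-z_j}\Big)\right]\leq0,
\qquad\Re u>0,\ \Im u>0 .
\end{equation}
If $iy$ with $y>0$ were a zero, the left-hand side would tend to
$+\infty$ for $u=iy+t$, $t\downarrow0$. As $D$ has real coefficients,
it follows that $\Re z_j<0$ for all $j$. Letting $u\to iy$ in
(\ref{eq:quad}) we now get
\[
\sum_j\frac{|\Re z_j|}{|iy-z_j|^2}\leq N
\]
for $y>0$, and by symmetry and continuity for all real $y$. The choice
$y=\Im z_j$ gives $|\Re z_j|\geq1/N$.

To prove (\ref{eq:detK}) we recall Heine's formula
\begin{equation}\label{eq:heine}
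\int\prod_{i<j}(x_i-x_j)^2\prod_{i=1}^Nd\mu(x_i)
=N!\,\det\Big(\int x^{i+j}d\mu(x)\Big)_{i,j=0}^{N-1}.
\end{equation}
Take $\beta=2$ and $f(x)=x^{\nu-1}e^{-x/2-t/x}$ with $t>0$. By
(\ref{eq:K}) and (\ref{eq:heine}), the Laplace transform of
$\sum_i1/X_i$ at $u^2/2-t$ is a positive constant times
$u^{N(\nu+N-1)}\det(K_{\nu+i+j}(u))$. By Theorem \ref{thm:1} the
determinant is nonzero whenever $\Re u>0$ and $u^2/2-t\in\Omega$. For a
given $u$ with $\Re u>0$ this holds if $t$ is small. $\square$

\subsection{Proof of Corollary \ref{cor:mm}}

The nonzero squared singular values of a rectangular Gaussian matrix
have a density (\ref{eq:ens}) with $\beta=1$ or $2$ and
$f(x)=x^ce^{-ax}$. So Theorem \ref{thm:1} applies with $p=q/2$.

For the Gaussian unitary ensemble, (\ref{eq:heine}) expresses $Z(g)$ as
a constant times the Hankel determinant of the even weight
$\exp(-x^2/2-g|x|^q)$ on $\mathbb R$. Separating even and odd indices
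factors it into the Hankel determinants of the two weights
$x^{\pm1/2}\exp(-x/2-gx^{q/2})$ on $(0,\infty)$. Thus $V$ is distributed
as a sum of two independent variables covered by Theorem \ref{thm:1}.

By (G1), $\sigma=-Z'/Z$ is a Stieltjes function, and $\sigma(0+)=\E V$.
Since $|g+t|\geq t\cos(\frac12\arg g)$ for $t\geq0$, we have
$|\sigma(g)|\leq\E V/\cos(\frac12\arg g)$. Integration along the
segment from $0$ to $g$ gives the estimate. $\square$

\section{Inverse Wishart distribution}

We need four standard properties of $Y^{(N)}$, see \cite{Da} and
\cite[\S3.2]{Mu}.
\begin{enumerate}
\item[(W1)] Its law is invariant under orthogonal conjugation.
\item[(W2)] Its eigenvalues $X_1,\ldots,X_N$ have the density
(\ref{eq:ens}) with $\beta=1$ and $f(x)=x^{-\nu-N}e^{-1/(2x)}$.
\item[(W3)] Its upper left $m\times m$ block is distributed as
$Y^{(m)}$, with the same $\nu$.
\item[(W4)] For $N\geq2$ the positive variable
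$Y_{11}-Y_{12}^2/Y_{22}$ is independent of $Y_{22}$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:4} (i)}

By (W1) we may assume that $A=\operatorname{diag}(a_1,\ldots,a_m)$, and
by (W3) that all $a_k$ are nonzero.

We first approximate $Y^{(m)}$ by mixtures of Wishart type, an idea
familiar from the ergodic decomposition of infinite invariant matrices,
cf.\ \cite{As}. For $N\geq m$ let $\Xi=(\xi_{ik})$ be an $N\times m$
standard Gaussian matrix independent of $Y^{(N)}$, with polar
decomposition $\Xi=O(\Xi^{\mathsf T}\Xi)^{1/2}$. By (W1) and (W3) the
matrix $O^{\mathsf T}Y^{(N)}O$ is independent of $\Xi$ and distributed
as $Y^{(m)}$. Since $\Xi^{\mathsf T}\Xi/N\to I$ in probability,
$\Xi^{\mathsf T}Y^{(N)}\Xi/N$ converges in law to $Y^{(m)}$.
Diagonalizing $Y^{(N)}$, we conclude that
\begin{equation}\label{eq:VN}
V_N=\frac1N\sum_{i=1}^N\sum_{k=1}^ma_kX_i\xi_{ik}^2
\ \longrightarrow\ \tr AY^{(m)}\quad\text{in law}.
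\end{equation}

Fix $N$. Define $\Phi$ by (\ref{eq:Phi}) for the ensemble (W2), with
$p=1$ and all $\gamma_k=\frac12$. For $z$ on the positive imaginary
axis we have
\[
\E e^{-zV_N}=\phi(z):=\Phi(2za/N),\qquad a=(a_1,\ldots,a_m),
\]
and $\phi$ is holomorphic in the upper half-plane. We verify the
conditions of (G2).

Let $\Im z>0$ and put $\omega=\arg z-\pi/2$, so that
\[
H_\omega=\{\zeta:\Im(\zeta/z)<0\}.
\]
The points $s(t)=2za/N+te^{i\omega}(1,\ldots,1)$ lie in $H_\omega^m$
for $t>0$. By Theorem \ref{thm:2}, $|\Phi(s(t))|$ is positive and
nonincreasing in $t>0$. Letting $t\downarrow0$ shows that
$\phi(z)\neq0$.

For positive $s$ and $\lambda$, substitute $x\mapsto x/\lambda$ in the
integral defining $\Phi(\lambda s)$ and differentiate at $\lambda=1$.
This gives
\begin{equation}\label{eq:scale}
\sum_{k=1}^ms_k\partial_k\Phi(s)
=d\,\Phi(s)-\frac12\,\E\Big[w_s(X)\sum_{i=1}^N\frac1{X_i}\Big],
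\qquad d=N\nu+\frac{N(N-1)}2 .
\end{equation}
The variable $\sum_i1/X_i$ is the trace of a Wishart matrix and so is
integrable. Hence (\ref{eq:scale}) extends to $s\in\Omega^m$.

For $\eta>0$ the function $h(x)=\sum_i(x_i+\eta)^{-1}$ is bounded on
$S^N=H_{-\omega}^N$ and takes values in $H_\omega$. We apply the last
part of Theorem \ref{thm:2} to $h$ at $s(t)$, and let first $\eta$ and
then $t$ tend to $0$. By (\ref{eq:scale}), the number
$d-z\phi'(z)/\phi(z)$ lies in the closure of $H_\omega$. As $z$ was
arbitrary, this says that
\[
P(z)=\frac{\phi'(z)}{\phi(z)}-\frac dz
\]
has nonnegative imaginary part in the upper half-plane.

Let $d'$ be the mass at $0$ of the measure in the Nevanlinna
representation of $P$. Then $P(z)+d'/z$ still has nonnegative imaginary
part, and $-iyP(iy)\to d'$ as $y\downarrow0$. Consequently
\[
y\,\frac{\partial}{\partial y}\log|\phi(iy)|\longrightarrow d-d',
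\qquad y\downarrow0 .
\]
Since $\phi(iy)\to1$, we must have $d'=d$. Hence
$\Im(\phi'/\phi)\geq0$, and $V_N$ is an EGGC by (G2).

If all $a_k$ are positive, then $\phi$ is holomorphic on $\Omega$ and
is the Laplace transform of $V_N$, which is then a GGC by (G1). The
assertions about $\tr AY$ now follow from (\ref{eq:VN}) and (G3).

Finally, given $Y$, the variable $\tr B^{\mathsf T}T$ is centered
normal with variance $\tr BB^{\mathsf T}Y$. This variance is a GGC, so
(G3) completes the proof. $\square$

\subsection{Proof of Theorem \ref{thm:4} (ii)}

Suppose that $m,l\geq2$ and that $T$ is infinitely divisible, with
L\'evy measure $\Pi$. By (\ref{eq:K}) the characteristic function of
each entry is a constant times $|u|^\nu K_\nu(|u|)$, whose logarithm is
$o(u^2)$ at infinity. So $T$ has no Gaussian component.

The law of $T$, and hence $\Pi$, is invariant under multiplication by
orthogonal matrices on either side. For a matrix $t\neq0$ we have
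$v^{\mathsf T}tv'\neq0$ for almost all pairs of unit vectors $v,v'$.
Therefore $\Pi\{t_{22}=0\}=0$.

Consider
\[
\psi(u,v)=\E e^{i(uT_{11}+vT_{22})}
=\E e^{-(u^2Y_{11}+v^2Y_{22})/2},\qquad u,v\in\mathbb R .
\]
As $\Pi$ is invariant under a change of sign of a row, the
L\'evy--Khintchine formula reads
$-\log\psi(u,v)=\int(1-\cos(ut_{11})\cos(vt_{22}))\,d\Pi(t)$. Hence
\[
\log\frac{\psi(0,v)}{\psi(1,v)}
=\int\cos(vt_{22})\,(1-\cos t_{11})\,d\Pi(t).
\]
The measure $(1-\cos t_{11})\,d\Pi(t)$ is finite and does not charge
$\{t_{22}=0\}$. The mean of the right-hand side over $0\leq v\leq L$
thus tends to $0$ as $L\to\infty$.

On the other hand $Y_{11}\geq W:=Y_{11}-Y_{12}^2/Y_{22}$, and (W4)
gives $\psi(1,v)\leq\psi(0,v)\,\E e^{-W/2}$. The left-hand side is
therefore at least $-\log\E e^{-W/2}>0$ for all $v$, a contradiction.

Suppose next that $m\geq2$ and that, for each $k$, the matrix $Y$ is
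distributed as a sum $Y_1+\cdots+Y_k$ of independent identically
distributed symmetric matrices. For each vector $v$ we then have
$v^{\mathsf T}Y_1v\geq0$ almost surely, so the $Y_j$ are positive
semidefinite. With independent $m\times2$ standard Gaussian matrices
$G_j$, the sum $\sum_jY_j^{1/2}G_j$ is distributed as $T$. Then $T$
would be infinitely divisible, which we have excluded. $\square$

\begin{rem}{\rm
The function $\Lambda(a)=\E\exp(-\sum_ka_kY_{kk})$ is, up to
normalization, the Bessel function of the second kind of the matrix
argument $\operatorname{diag}(a)$. By (\ref{eq:VN}) it is the limit of
$\Phi(2a/N)$ for $\Re a_k>0$. By (\ref{eq:sign}) the logarithmic
derivatives of these functions take values in a fixed half-plane when
$a\in H_\omega^m$, so by Vitali's theorem they converge throughout
$H_\omega^m$. Hence $\Lambda$ extends without zeros to $H_\omega^m$ for
every $|\omega|<\pi/2$. This is Macdonald's theorem for a matrix
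argument.}
\end{rem}

For a general matrix density proportional to $\det f(Y)$ with $f$ HCM,
Theorem \ref{thm:1} shows that $\tr Y$ is a GGC. We do not know whether
this holds for $\tr AY$ with every positive semidefinite $A$. Our proof
for the inverse Wishart law relies on the special property (W3).

\begin{thebibliography}{99}

\bibitem{AGS} G. Aarts, P. Giudice and E. Seiler, Localised
distributions and criteria for correctness in complex Langevin
dynamics, {\it Ann. Physics} {\bf 337} (2013), 238--260.

\bibitem{As} T. Assiotis, Ergodic decomposition for inverse Wishart
measures on infinite positive-definite matrices, {\it SIGMA} {\bf 15}
(2019), 067.

\bibitem{AZ} M. J. Atia and J. Zeng, An explicit formula for the
linearization coefficients of Bessel polynomials, arXiv:1109.4660.

\bibitem{BV} C. Berg and C. Vignat, Linearization coefficients of
Bessel polynomials, arXiv:math/0506458; see also {\it Constr. Approx.}
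{\bf 27} (2008), 15--32.

\bibitem{Be} E. Bernadac, Random continued fractions and inverse
Gaussian distribution on a symmetric cone, {\it J. Theoret. Probab.}
{\bf 8} (1995), 221--259.

\bibitem{Bo79} L. Bondesson, A general result on infinite divisibility,
{\it Ann. Probab.} {\bf 7} (1979), 965--979.

\bibitem{Bo92} L. Bondesson, {\it Generalized Gamma Convolutions and
Related Classes of Distributions and Densities}, Lecture Notes in
Statistics 76, Springer, 1992.

\bibitem{Bo15} L. Bondesson, A class of probability distributions that
is closed with respect to addition as well as multiplication of
independent random variables, {\it J. Theoret. Probab.} {\bf 28}
(2015), 1063--1081.

\bibitem{CGV} M. Chasse, L. Grabarek and M. Visontai, Stable regions of
Tur\'an expressions, {\it J. Approx. Theory} {\bf 192} (2015),
144--155.

\bibitem{CSV} G. Csordas, W. Smith and R. S. Varga, Lehmer pairs of
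zeros, the de Bruijn--Newman constant $\Lambda$, and the Riemann
hypothesis, {\it Constr. Approx.} {\bf 10} (1994), 107--129.

\bibitem{Da} A. P. Dawid, Some matrix-variate distribution theory:
notational considerations and a Bayesian application, {\it Biometrika}
{\bf 68} (1981), 265--274.

\bibitem{DT} M. Dwass and H. Teicher, On infinitely divisible random
vectors, {\it Ann. Math. Statist.} {\bf 28} (1957), 461--470.

\bibitem{Dy} F. J. Dyson, A Brownian-motion model for the eigenvalues
of a random matrix, {\it J. Math. Phys.} {\bf 3} (1962), 1191--1198.

\bibitem{G76} E. Grosswald, The Student t-distribution of any degree of
freedom is infinitely divisible, {\it Z. Wahrsch. Verw. Gebiete}
{\bf 36} (1976), 103--109.

\bibitem{G78} E. Grosswald, {\it Bessel Polynomials}, Lecture Notes in
Mathematics 698, Springer, 1978.

\bibitem{GK} R. Gurau and T. Krajewski, Analyticity results for the
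cumulants in a random matrix model, {\it Ann. Inst. Henri Poincar\'e D}
{\bf 2} (2015), 169--228.

\bibitem{Kl} T. K. Kloster, A characterization and closure property of
Thorin's class, arXiv:2611.01058.

\bibitem{KRS} T. Krajewski, V. Rivasseau and V. Sazonov, Constructive
matrix theory for higher-order interaction, {\it Ann. Henri Poincar\'e}
{\bf 20} (2019), 3997--4032.

\bibitem{LS} G. Letac and V. Seshadri, A characterization of the
generalized inverse Gaussian distribution by continued fractions,
{\it Z. Wahrsch. Verw. Gebiete} {\bf 62} (1983), 485--489.

\bibitem{Le} P. L\'evy, The arithmetical character of the Wishart
distribution, {\it Proc. Cambridge Philos. Soc.} {\bf 44} (1948),
295--297.

\bibitem{Mu} R. J. Muirhead, {\it Aspects of Multivariate Statistical
Theory}, Wiley, 1982.

\bibitem{NZ} T. Newton and J. Zeng, Extended Tur\'an stability of
Bessel polynomials via Wronskians and generalized Gamma convolutions,
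arXiv:2612.03642.

\bibitem{Pa} G. Parisi, On complex probabilities, {\it Phys. Lett. B}
{\bf 131} (1983), 393--395.

\bibitem{Sa} V. Sazonov, Variational loop vertex expansion, preprint,
2023.

\bibitem{Sj} T. Sj\"odin, The power problem for generalized Gamma
convolutions (GGC) and related questions, arXiv:2601.04038.

\bibitem{Th} O. Thorin, On the infinite divisibility of the lognormal
distribution, {\it Scand. Actuar. J.} (1977), 121--148.

\bibitem{WY} M. Wang and S. Yin, Powers of generalized gamma
convolutions, arXiv:2609.26558.

\bibitem{Wa} G. N. Watson, {\it A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Wi} S. Willerton, The magnitude of odd balls via Hankel
determinants of reverse Bessel polynomials, {\it Discrete Anal.} (2020),
Paper No. 5.

\end{thebibliography}

\end{document}
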